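\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{\mathbb R}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\bf The Anderson density and its Macdonald generalization have matrix
realizations only over locally compact division rings}

\small
\begin{quote}
The Anderson density, its Laguerre and Gaussian limits, and its
generalization in terms of Macdonald polynomials define Markov chains on
spectra. For special parameter values a step of the chain is the effect of a
random column on a matrix. The columns can then be used in any order and in any
combination. We find all parameter values for which this property can be
achieved by any construction at all, prescribing only the joint laws of pairs of
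spectra and assuming no algebraic structure. For the Anderson density the
answer is $\beta=1,2,4$. In the Macdonald case it is that $q=0$ and $1/t$ is a
prime power. These are exactly the values given by real, complex and quaternion
matrices, and by matrices over non-archimedean local fields. The proofs
recover the scalars from the eigenvalue statistics, through a Euclidean Jordan
algebra in the first case and a finite projective space in the second. In
particular, no array of spectra for $\beta\ne1,2,4$ behaves as the principal
submatrices of a Gaussian matrix do.
\end{quote}
\normalsize

\section{Introduction}
Fix $\beta>0$ and put $\theta=\beta/2$. Let $w_1,w_2,\dots$ be independent gamma
variables of shape $\theta$ and mean $1$, and let $w_0$ be an independent centred
Gaussian of variance $1/\theta$. For $a_1\ge\cdots\ge a_m$ put
$\pi_a(z)=\prod_i(z-a_i)$. Each of the random polynomials
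\begin{align}
&\pi_a(z)\sum_{i=1}^m\frac{w_i}{z-a_i},\label{A}\\
&\pi_a(z)\Big(1-\sum_{i=1}^m\frac{w_i}{z-a_i}\Big),\label{B}\\
&\pi_a(z)\Big(z-w_0-\sum_{i=1}^m\frac{w_i}{z-a_i}\Big)\label{C}
\end{align}
has only real zeros. Replacing $a$ by these zeros, in decreasing order, and
repeating with fresh weights gives three Markov chains. We call them the
{\it projection}, {\it additive} and {\it bordering} chains. For distinct
$a_i$ the transition density of the first is the Anderson density \cite{Di,An},
$$
\frac{\Gamma(m\theta)}{\Gamma(\theta)^m}\,
\frac{\prod_{i<j}(y_i-y_j)}{\prod_{i<j}(a_i-a_j)^{\beta-1}}
\prod_{i=1}^{m-1}\prod_{j=1}^m|y_i-a_j|^{\theta-1},\qquad
a_1>y_1>a_2>\cdots>a_m .
$$
Forrester and Rains \cite{FR} obtained it as a limit of the kernel
\begin{equation}\label{M}
\mu\mapsto\kappa\quad\mbox{with probability}\quad
\psi_{\mu/\kappa}(q,t)\,t^{|\kappa|}\,
\frac{P_\kappa(1,t,\dots,t^{m-2};q,t)}{P_\mu(1,t,\dots,t^{m-1};q,t)} .
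\end{equation}
Here $\mu$ and $\kappa$ are partitions with at most $m$ and $m-1$ parts,
$\mu/\kappa$ is a horizontal strip, $P_\mu$ is the Macdonald polynomial and
$\psi_{\mu/\kappa}$ is its branching coefficient \cite[Ch.~VI]{Ma}. Iterating
(\ref{M}) with $m$ decreasing gives the {\it Macdonald chain}.

It was shown in \cite{FR} that for $\beta=1,2$ the polynomials
(\ref{A})--(\ref{C}) describe the effect of one Gaussian vector on a Hermitian
matrix, by projection, by a rank one perturbation and by bordering respectively.
For general $\beta$, random three term recurrences take the place of the matrices
in \cite{FR}, as tridiagonal matrices do in \cite{DE}. Since then many
constructions of matrix theory have been extended to all $\beta$, among them the
corners process \cite{BG} and sums and products \cite{GM,Xu}. Edelman \cite{Ed}
has proposed working directly with matrices of `ghost' $\beta$-dimensional
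Gaussians. Van Peski \cite{VP} found that (\ref{M}) with $q=0$, $t=1/p$ governs
the corners of $p$-adic matrices. One would like to know whether there are
objects playing the role of matrices behind the chains for all values of the
parameters. The purpose of this paper is to answer that question.

We first have to say what is being asked for. Any Markov chain is a function of
independent inputs. The distinctive feature of a matrix is that its inputs, the
columns $x_1,x_2,\dots$, are interchangeable. Thus every finite set $S$ of
columns has a spectrum $\lambda(S)$, for example that of
$A+\sum_{j\in S}x_jx_j^\dagger$, and a new column acts on each of these spectra
by one step of the chain. We retain only what this implies for two sets at a time.

\medskip\noindent
{\bf Definition.} A {\it realization} of a Markov chain is a family of random
variables $\lambda(S)$, indexed by the finite sets $S\subset\mathbb N$, with the
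following property. For all $S$ and $T$, the pair $(\lambda(S),\lambda(T))$ is
distributed as two copies of the chain, observed after $|S|$ and $|T|$ steps,
which share their first $|S\cap T|$ steps and then evolve independently. For the
projection and Macdonald chains only sets with $|S|\le m-1$ are used.

\medskip
No linear or multiplicative structure is assumed, nor any independence or
symmetry of the family as a whole.

\begin{thm}\label{t1}
(a) The projection chain has a realization for every $m$ and every initial
vector if and only if $\beta\in\{1,2,4\}$.

(b) Let $0\le q<1$ and $0<t<1$. The Macdonald chain has a realization for every
$m$ and every initial partition if and only if $q=0$ and $1/t$ is a prime power.
\end{thm}

For the additive chain the size of the matrix stays fixed, and the answer can be
given for each size.

\begin{thm}\label{t2}
Let $N\ge2$. The additive chain, started from any given vector of length $N$, has a
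realization if and only if
\begin{equation}\label{list}
N=2,\ \beta\in\{1,2,3,\dots\};\quad\mbox{or}\quad N=3,\ \beta\in\{1,2,4,8\};
\quad\mbox{or}\quad N\ge4,\ \beta\in\{1,2,4\}.
\end{equation}
\end{thm}

\begin{thm}\label{t3}
The bordering chain, started from the empty vector, has a realization if and only
if $\beta\in\{1,2,4\}$.
\end{thm}

The chain in Theorem \ref{t3} is the corners process of the Gaussian $\beta$
ensemble, and a realization assigns a spectrum to every principal submatrix. Such
arrays have been studied for Wigner matrices in \cite{Bo,So}. The theorem says
that they have no general $\beta$ counterpart. In particular the spectra of the
submatrices of a ghost Gaussian matrix, if they obey the expected rules, cannot
all be random variables on one probability space. Our method also applies in
continuous time.

\begin{cor}\label{c1}
Let $B$ be a process with stationary independent increments and $B_0=0$, with
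values in a separable Banach space. Suppose that for some measurable map
$\Lambda$, the process $\Lambda(B_s)$ is Dyson's $\beta$ Brownian motion with
$N\ge2$ particles, and is Markov with respect to the filtration of $B$. Then
(\ref{list}) holds.
\end{cor}

Dyson's threefold way \cite{Dy} derives $\beta=1,2,4$ from the linear algebra of
symmetries, and \cite{BZ} reaches the same values from Brownian matrices over
Clifford algebras. In both a matrix is given at the outset, whereas here it has to
be found. The closest obstructions of a purely probabilistic kind that we know of
are Gindikin's theorem on Wishart laws \cite[Ch.~VII]{FK} and its analogue for
Bessel functions in \cite{RV}. Two steps in our proof have well known antecedents.
The passage from symmetric statistics to Wiener chaos follows an idea of Dynkin and
Mandelbaum \cite{DM} (see also \cite{NP} for limits in the second chaos). And
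Proposition \ref{p2} below is a case of the classification of isoparametric
submanifolds \cite{Ca,Th}, for which we give a short direct argument.

We should also say what is not proved. The conjecture that the general $\beta$ sum
of two fixed spectra has a positive law \cite{Ro,GM} concerns only three spectra,
and it is not decided here. Our results show that it cannot be obtained from a
model in which arbitrarily many summands coexist. Also, by Lemma \ref{l1} the
obstructions to a realization already occur among the subsets of some finite set,
but we have no bound on its size.

In Section 2 we show that a realization can be taken to be exchangeable and to have
a Markov property, and we construct the realizations which do exist. In Section 3
a realization is used to produce a polynomial map on a Euclidean space. Section 4
turns this space into a Jordan algebra and completes the proofs in the continuous
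case. The Macdonald chain is treated in Section 5.

\section{Realizations}
\subsection{Exchangeability and the Markov property}
Write $[n]=\{1,\dots,n\}$, and $S+j$ for $S\cup\{j\}$ when $j\notin S$. Let
${\cal F}_j$ be the $\sigma$-field generated by all $\lambda(R)$ with $j\notin R$,
and let ${\sf K}$ denote the relevant one step kernel. The property we need is
\begin{equation}\label{mk}
\E\big[\phi(\lambda(S+j))\,\big|\,{\cal F}_j\big]=({\sf K}\phi)(\lambda(S))
\end{equation}
for all $S$, all $j\notin S$ and all bounded measurable $\phi$. A family is
{\it exchangeable} if its law is invariant under finite permutations of $\mathbb N$.

\begin{lemma}\label{l1}
(i) Suppose that for each $n$ there is a sequence of families indexed by the
subsets of $[n]$, whose pair laws converge weakly to those required of a
realization. Then the chain has an exchangeable realization. In particular this is
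so if it has any realization.

(ii) An exchangeable realization satisfies (\ref{mk}).

(iii) A family which satisfies (\ref{mk}), and for which $\lambda(\emptyset)$ has
the initial law, has the pair laws of a realization.
\end{lemma}

\noindent
Proof. \quad (i) The marginal laws converge, so the joint laws are tight. A limit
point has exactly the required pair laws on the subsets of $[n]$. Relabel it by a
uniform random permutation of $[n]$, which does not change the pair laws, and take
a limit point as $n\to\infty$.

(ii) Put $U_j=\phi(\lambda(S+j))-({\sf K}\phi)(\lambda(S))$. For $i\ne j$, each of
the four terms in the expansion of $\E\,U_iU_j$ is determined by a pair law, and
equals $\E[({\sf K}\phi)(\lambda(S))^2]$ up to sign. They cancel, so the $U_j$ are
orthogonal. Let $Y$ be a bounded function of finitely many $\lambda(R)$ with
$j\notin R$. By exchangeability $\E\,U_jY=\E\,U_iY$ for all large $i$. The right
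hand side tends to zero by Bessel's inequality, and (\ref{mk}) follows.

(iii) In $\E[\phi(\lambda(S))\psi(\lambda(T))]$ use (\ref{mk}) to remove, one at a
time, the elements of $S\setminus T$, then those of $T\setminus S$, and then those
of $S\cap T$. \hfill$\square$

\subsection{The matrix constructions}\label{s2.2}
We now prove the `if' parts of the theorems. In each case $\lambda(S)$ is built
from independent inputs and satisfies (\ref{mk}), so Lemma \ref{l1}(iii) applies.

For $\beta=1,2,4$ let $x_1,x_2,\dots$ be independent standard Gaussian vectors over
$\R$, $\mathbb C$ or $\mathbb H$. For the projection chain, let $\lambda(S)$ be the
spectrum of the compression of ${\rm diag}(a)$ to the orthogonal complement of
$\{x_j\}_{j\in S}$. For the bordering chain, let $\lambda(S)$ be the spectrum of
the principal submatrix indexed by $S$ of an infinite GOE, GUE or GSE matrix. In
any fixed orthonormal basis the squared moduli of the coordinates of a new column
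are independent gamma variables of shape $\theta$. So (\ref{mk}) follows from the
calculations of \cite[\S4, \S6]{FR}, which are the same over $\mathbb H$.

For the additive chain, (\ref{list}) is the list of pairs $(N,\beta)$ for which there
is a simple Euclidean Jordan algebra $V$ of rank $N$ and Peirce constant $\beta$
\cite[Ch.~V]{FK}. Let $e$ be its unit and $\langle\cdot,\cdot\rangle$ its trace
form. By \cite[Ch.~VII]{FK} there is a random element $Y$ of rank one with
$\E\,e^{-\langle Y,u\rangle}=\det(e+u/\theta)^{-\theta}$ for $u\ge0$. For any Jordan
frame $c_1,\dots,c_N$ the variables $\langle Y,c_i\rangle$ are then distributed as
$w_1,\dots,w_N$. Since $Y$ has rank one,
$$
\det\Big(ze-\sum_ia_ic_i-Y\Big)=\pi_a(z)\Big(1-\sum_i\frac{\langle Y,c_i\rangle}{z-a_i}\Big).
$$
So we can take $\lambda(S)$ to be the spectrum of $\sum_ia_ic_i+\sum_{j\in S}Y_j$,
with $Y_j$ independent copies of $Y$.

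Finally let $q=0$ and let $1/t$ be a prime power. Take a non-archimedean local field
whose residue field has $1/t$ elements, with ring of integers ${\cal O}$ and
uniformizer $\varpi$. We use the following result \cite[Theorem 1.3]{VP}. It rests
on Macdonald's spherical functions \cite[Ch.~V]{Ma} and holds over any such field.
If an injective map from ${\cal O}^m$ to a free ${\cal O}$-module has Smith normal
form ${\rm diag}(\varpi^{\mu_i})$, then its restriction to a
$GL_m({\cal O})$-invariant random direct summand of rank $m-1$ has Smith normal form
${\rm diag}(\varpi^{\kappa_i})$, with $\kappa$ distributed by (\ref{M}). Now let
$x_j$ be independent Haar distributed linear forms on ${\cal O}^m$, and let
$\lambda(S)$ give the Smith normal form of ${\rm diag}(\varpi^{\mu_i})$ restricted
to $\bigcap_{j\in S}\ker x_j$. The restriction of a Haar distributed form to a
direct summand is Haar distributed, so (\ref{mk}) holds.

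\section{From a realization to a polynomial map}
Let ${\cal W}=\{y\in\R^N:y_1\ge\cdots\ge y_N\}$. Throughout, $f$ denotes a real
symmetric polynomial in $N$ variables, and $p_k=\sum_iy_i^k$. Put
$$
L=\sum_i\partial_i^2+\beta\sum_{i\ne j}\frac1{y_i-y_j}\,\partial_i,\qquad
d=N+\frac\beta2N(N-1).
$$
The operator $L$ lowers the degree of a symmetric polynomial by $2$, and $Lp_2=2d$.
Let ${\bf y}\in{\cal W}$ have density proportional to
$e^{-|y|^2/2}\prod_{i<j}(y_i-y_j)^\beta$. By homogeneity $|{\bf y}|^2$ has the law
$\chi^2_d$. For $f$ homogeneous of degree $k$, integration by parts gives
$\E(Lf)({\bf y})=k\,\E f({\bf y})$, and hence
\begin{equation}\label{gbe}
\E f({\bf y})=(e^{L/2}f)(0).
\end{equation}

\begin{prop}\label{p1}
Let ${\sf Q}$ be a Markov kernel on ${\cal W}$ with finite moments, which maps
symmetric polynomials to symmetric polynomials and satisfies
\begin{equation}\label{hyp}
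\deg\big({\sf Q}f-f-\tfrac12Lf\big)\le\deg f-3 .
\end{equation}
Suppose that the chain with kernel ${\sf Q}$, started from some point $a$, has a
realization. Then $d$ is an integer, and there is a map $\Lambda:\R^d\to{\cal W}$
with the following properties. Its coordinates are distinct almost everywhere, and
$|\Lambda(x)|=|x|$. For $f$ homogeneous, $f\circ\Lambda$ is a homogeneous polynomial
of the same degree. Finally, with $\Delta$ the Laplacian of $\R^d$,
\begin{equation}\label{int}
\Delta(f\circ\Lambda)=(Lf)\circ\Lambda .
\end{equation}
\end{prop}

The rest of this section is the proof. By Lemma \ref{l1} we may take the realization
to be exchangeable, and (\ref{mk}) extends to polynomials $\phi$.

\subsection{Martingales}
By (\ref{hyp}), ${\sf Q}$ is invertible on symmetric polynomials, and
$\log{\sf Q}-L/2$ lowers the degree by at least $3$. So for $f$ homogeneous of degree
$k$,
\begin{equation}\label{sc}
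n^{-k/2}({\sf Q}^{\pm n}f)(\sqrt n\,y)\to(e^{\pm L/2}f)(y)\qquad(n\to\infty)
\end{equation}
coefficient by coefficient. With the plus sign and $y=a/\sqrt n$, this and
(\ref{gbe}) show that the symmetric moments of $\lambda([n])/\sqrt n$ converge to
those of ${\bf y}$. Define
$$
M^f(S)=({\sf Q}^{-|S|}f)(\lambda(S)),\qquad H^f=(e^{-L/2}f)({\bf y}).
$$
By (\ref{sc}) with the minus sign,
\begin{equation}\label{mom}
\mbox{the joint moments of the $n^{-k/2}M^f([n])$ converge to those of the $H^f$.}
\end{equation}
Next put $D^f_I=\sum_{J\subset I}(-1)^{|I|-|J|}M^f(J)$, so that
$M^f(S)=\sum_{I\subset S}D^f_I$. By (\ref{mk}) we have
$\E[M^f(J+j)|{\cal F}_j]=M^f(J)$, and therefore
\begin{equation}\label{deg}
\E[D^f_I\,|\,{\cal F}_j]=0\qquad(j\in I).
\end{equation}
In particular the $D_I^f$ are orthogonal, and
$\E\,M^f([n])^2=\sum_r\binom nr\E(D^f_{[r]})^2$. This is $O(n^k)$ by (\ref{mom}), so
\begin{equation}\label{van}
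D_I^f=0\qquad\mbox{for }|I|>k .
\end{equation}

\subsection{Passage to Wiener chaos}
Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussians, independent of the
realization. Write $\E_\gamma$ for the average over them alone. For $f$ homogeneous
of degree $k$ put
$$
G_n^f=n^{-k/2}\sum_{I\subset[n],\,|I|=k}D_I^f\prod_{i\in I}\gamma_i .
$$

\begin{lemma}\label{l2}
For homogeneous $f_1,\dots,f_r$, the random variable $\E_\gamma\prod_sG_n^{f_s}$
converges in $L^2$ to the constant $h=\E\prod_sH^{f_s}$.
\end{lemma}

\noindent
Proof. \quad Let $k_s=\deg f_s$ and $K=\sum_sk_s$. Consider tuples $(I_1,\dots,I_r)$
of sets with $|I_s|\le k_s$. Call a tuple a {\it pairing} if $|I_s|=k_s$ for all $s$
and every index that occurs does so exactly twice. Within an $n$ element set there
are $O(n^{K/2})$ pairings, and only $O(n^{(K-1)/2})$ other tuples in which no index
occurs exactly once. By exchangeability the products $\prod_sD^{f_s}_{I_s}$ are
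uniformly bounded in $L^2$. Let $\Sigma(S)$ be $n^{-K/2}$ times the sum of these
products over the pairings in $S$.

A tuple in which some index occurs exactly once does not contribute to
$\E_\gamma\prod_sG_n^{f_s}$. For a pairing the Gaussian average is $1$. Hence
$\E_\gamma\prod_sG_n^{f_s}-\Sigma([n])\to0$ in $L^2$.

Now let $S$ and $T$ be disjoint sets of size $n$, and put
$\Pi(S)=n^{-K/2}\prod_sM^{f_s}(S)$. Expand $\E\,\Pi(S)$ and $\E\,\Pi(S)\Pi(T)$ using
(\ref{van}). By (\ref{deg}), a term in which some index occurs exactly once has mean
zero. So
$$
\E\,\Pi(S)=\E\,\Sigma(S)+o(1),\qquad
\E\,\Pi(S)\Pi(T)=\E\,\Sigma(S)\Sigma(T)+o(1).
$$
The left hand sides tend to $h$ and $h^2$, by (\ref{mom}) and because $\lambda(S)$
and $\lambda(T)$ are independent. All but a fraction $O(1/n)$ of the pairs of
pairings in $[n]$ use disjoint indices. So exchangeability gives
$\E\,\Sigma([n])^2=\E\,\Sigma(S)\Sigma(T)+o(1)$. Thus $\Sigma([n])$ has limiting mean
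$h$ and limiting variance zero. \hfill$\square$

\medskip
Along a subsequence, the convergence in Lemma \ref{l2} holds almost surely for all
products of elements of a homogeneous basis. {\it We fix one outcome of the
realization for which it holds.} From now on the only randomness is in $\gamma$.
Thus $G_n^f$ is an element of the $k$th Wiener chaos, depending linearly on $f$, and
the joint moments of the $G_n^f$ converge to those of the $H^f$. Put
\begin{equation}\label{F}
F_n^f=\sum_{r\ge0}\frac{G_n^{L^rf}}{2^rr!},\qquad\mbox{so that}\qquad
G_n^f=\sum_{r\ge0}\frac{(-1)^rF_n^{L^rf}}{2^rr!}.
\end{equation}
Then $F_n^f$ is a polynomial in $\gamma$ of degree at most $k$, and the joint moments
of the $F_n^f$ converge to those of the $f({\bf y})$.

It follows that $(F_n^f)_f\to(f({\bf y}))_f$ in law. To see this, let $(Z^f)$ be any
subsequential limit. It has the same joint moments as $(f({\bf y}))$, and so
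$Z^{p_2}$ has the law $\chi_d^2$. Let $U$ be a monomial in the $Z^f$, and $U'$ the
same monomial in the $f({\bf y})$. The signed measures $\E[U;Z^{p_2}\in dr]$ and
$\E[U';|{\bf y}|^2\in dr]$ have the same moments. By the Cauchy--Schwarz inequality
they have exponential tails, and so they coincide. Thus the conditional moments
given $r$ agree for almost every $r$. Given $|{\bf y}|^2=r$ each $f({\bf y})$ is
bounded, so the conditional laws agree too.

\subsection{Reduction to finitely many variables}
In suitable orthonormal coordinates $g_i$, depending on $n$, we have
$G_n^{p_2}=\sum_ic_{n,i}(g_i^2-1)$. Its $m$th cumulant is
$2^{m-1}(m-1)!\sum_ic_{n,i}^m$ for $m\ge2$. Since $H^{p_2}=|{\bf y}|^2-d$, we get
$\sum_ic_{n,i}^m\to d$ for each $m\ge2$. The cases $m=2,3,4$ give
$$
\sum_ic_{n,i}^2(1-c_{n,i})^2\to0 .
$$
So the sequence $(c_{n,i})_i$ is at $\ell^2$ distance $o(1)$ from a sequence of zeros
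and ones. The number of ones tends to $d$. Hence $d$ is an integer, and after
reordering,
\begin{equation}\label{rad}
F_n^{p_2}=|g|^2+o(1)\quad\mbox{in }L^2,\qquad g=(g_1,\dots,g_d).
\end{equation}

For $f$ homogeneous of degree $k$ write
$$
F_n^f=\sum_{|\alpha|\le k}g^\alpha Z^f_{n,\alpha},
$$
where $Z_{n,\alpha}^f$ is a polynomial of degree at most $k-|\alpha|$ in the remaining
coordinates. Each $Z^f_{n,\alpha}$ is obtained by averaging $F_n^f$ against a fixed
polynomial in $g$, so it is bounded in every $L^p$. Pass to a subsequence along which
all the $Z^f_{n,\alpha}$ converge jointly in law, to limits $Z_\alpha^f$ which we take
independent of $g$. Put $P^f(x)=\sum_\alpha x^\alpha Z_\alpha^f$. Then $(P^f(g))_f$ has
the law of $(f({\bf y}))_f$, and $P^{p_2}(x)=|x|^2$ by (\ref{rad}).

Now $|f(y)|\le C_f|y|^k$. So almost surely $|P^f(x)|\le C_f|x|^k$ for almost every
$x\in\R^d$, and hence for every $x$. This forces $Z^f_\alpha=0$ for $|\alpha|<k$. The
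coefficients with $|\alpha|=k$ are constants. Thus $P^f$ is a non-random homogeneous
polynomial of degree $k$, and $F_n^f-P^f(g)\to0$ in $L^2$.

The image of ${\cal W}$ under $(p_1,\dots,p_N)$ is closed. The equality in law
therefore shows that for every $x\in\R^d$ there is a unique $\Lambda(x)\in{\cal W}$
with $P^f(x)=f(\Lambda(x))$ for all $f$. Since $\Lambda(g)$ has the law of ${\bf y}$,
its coordinates are distinct almost everywhere.

Finally, by (\ref{F}), $G_n^f-\sum_r(-2)^{-r}P^{L^rf}(g)/r!\to0$ in $L^2$. As $G_n^f$
lies in the $k$th chaos, this sum is orthogonal to all polynomials in $g$ of degree
less than $k$. Its leading term is $P^f$, so it is the Hermite polynomial
$e^{-\Delta/2}P^f$. Comparing the terms of degree $k-2$ gives $\Delta P^f=P^{Lf}$,
which is (\ref{int}). This proves Proposition \ref{p1}. \hfill$\square$

\section{The continuous chains}
\subsection{Construction of a Jordan algebra}
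We use the theorem of Jordan, von Neumann and Wigner \cite{JNW}. A finite dimensional
commutative real algebra which is power associative, and in which a sum of squares
vanishes only if each element does, is a Euclidean Jordan algebra. The simple ones of
rank $N\ge2$ have the Peirce constants $\beta$ listed in (\ref{list}).

\begin{prop}\label{p2}
If $N\ge2$ and there is a map $\Lambda$ as in Proposition \ref{p1}, then
(\ref{list}) holds.
\end{prop}

\noindent
Proof. \quad Write $P_k=p_k\circ\Lambda$. Applying (\ref{int}) to a product $fh$ gives
\begin{equation}\label{grad}
\langle\nabla(f\circ\Lambda),\nabla(h\circ\Lambda)\rangle
=\langle\nabla f,\nabla h\rangle\circ\Lambda .
\end{equation}
On the dense open set where the coordinates $\Lambda_i$ are distinct they are smooth,
and by (\ref{grad}) their gradients are orthonormal. Fix a point $x$ in this set and put
$c_i=\nabla\Lambda_i(x)$. Then $x=\frac12\nabla P_2(x)=\sum_i\Lambda_i(x)c_i$.

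For $u\in\R^N$ the function $\sum_iu_i\Lambda_i$ has a gradient of constant length, so
its gradient curves are straight lines. Along them $\Lambda$ moves with velocity $u$.
Hence $\Lambda(x+s\sum_iu_ic_i)=\Lambda(x)+su$ for small $s$. Apply a homogeneous $f$
to both sides and compare the leading coefficients in $s$. This gives
\begin{equation}\label{flat}
(f\circ\Lambda)\Big(\sum_iu_ic_i\Big)=f(u)\qquad(u\in\R^N).
\end{equation}

Define a commutative bilinear product on $\R^d$ by $v*v=\frac13\nabla P_3(v)$. The form
$\langle v*v',v''\rangle$ is symmetric, and $|v*v|^2=P_4(v)$ by (\ref{grad}). Take
$v=\sum_iu_ic_i$. By (\ref{flat}) the orthogonal projection of $v*v$ onto the span of
the $c_i$ is $\sum_iu_i^2c_i$. This already has squared length $p_4(u)=P_4(v)$, so it is
the whole of $v*v$. Therefore
$$
c_i*c_j=\delta_{ij}c_i .
$$
Thus every $x$ in a dense set lies in an associative subalgebra, and by continuity the
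algebra is power associative. In the same way the constant vector
$e=\nabla P_1=\sum_ic_i$ is a unit. Since $\langle v*v,e\rangle=|v|^2$, a sum of squares
vanishes only trivially. So we have a Euclidean Jordan algebra. A generic element
generates a unital subalgebra of dimension $N$, so the rank is $N$ and the $c_i$ form a
Jordan frame.

Let $\R^d=\bigoplus_i\R c_i\oplus\bigoplus_{i<j}V_{ij}$ be the Peirce decomposition
\cite[Ch.~IV]{FK}, and put $d_{ij}=\dim V_{ij}$. The operator $T_v$ of multiplication by
$v=\sum_iu_ic_i$ acts on $V_{ij}$ as the scalar $(u_i+u_j)/2$. The Hessian of
$P_4(v)=|v*v|^2$ is $4T_{v*v}+8T_v^2$, and so
$$
\Delta P_4(v)=12\sum_iu_i^2+4\sum_{i<j}d_{ij}(u_i^2+u_iu_j+u_j^2).
$$
By (\ref{int}) and (\ref{flat}) this equals $(Lp_4)(u)$, which is the same expression
with each $d_{ij}$ replaced by $\beta$. Comparing the coefficients of $u_iu_j$ gives
$d_{ij}=\beta$. As all the $d_{ij}$ are positive the algebra is simple, and (\ref{list})
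follows. \hfill$\square$

\subsection{The additive chain and Dyson's Brownian motion}
\noindent
Proof of Theorem \ref{t2}. \quad Let $\lambda$ denote the zeros of (\ref{B}) with $m=N$,
and let ${\bf 1}=(1,\dots,1)$. For $f$ homogeneous of degree $k$, the quantity
$f(\lambda-{\bf 1})$ is a polynomial in $(a,w)$, unchanged by permuting the $a_i$ and
$w_i$ simultaneously. So its mean is a symmetric polynomial in $a$. Put $a=Ra^0$, where
$a^0$ has distinct coordinates. For fixed $w$, as $R\to\infty$,
$$
\lambda_i=a_i+w_i+\sum_{j\ne i}\frac{w_iw_j}{a_i-a_j}+O(R^{-2}).
$$
Taylor's formula now gives the coefficients of $R^k$, $R^{k-1}$ and $R^{k-2}$ in the
polynomial $f(\lambda-{\bf 1})$, and shows that there are no higher powers. Averaging
these coefficients over $w$ gives
$$
\E f(\lambda-{\bf 1})=f(a)+\frac1{2\theta}\sum_i\partial_i^2f(a)
+\sum_{i\ne j}\frac{\partial_if(a)}{a_i-a_j}+(\mbox{degree}\le k-3).
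$$
The additive kernel commutes with translation along ${\bf 1}$. So if $\lambda(S)$ is a
realization, then $\sqrt\theta\,(\lambda(S)-|S|{\bf 1})$ is a realization of a chain
satisfying (\ref{hyp}). Propositions \ref{p1} and \ref{p2} give (\ref{list}). The
converse was shown in Section \ref{s2.2}. \hfill$\square$

\medskip\noindent
Proof of Corollary \ref{c1}. \quad Dyson's Brownian motion has generator $L/2$, and its
kernel for unit time acts on symmetric polynomials as $e^{L/2}$. This satisfies
(\ref{hyp}). The family $\lambda(S)=\Lambda(\sum_{j\in S}(B_j-B_{j-1}))$ satisfies
(\ref{mk}), and so Propositions \ref{p1} and \ref{p2} apply. \hfill$\square$

\subsection{The projection and bordering chains}
In both cases we produce a realization of the additive chain with $N=4$, started from
$0$. Theorem \ref{t2} then gives $\beta\in\{1,2,4\}$. The converses were shown in
Section \ref{s2.2}.

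\medskip\noindent
Proof of Theorem \ref{t1}(a). \quad Start the projection chain from $(m,\dots,m,0,0,0,0)$.
After $s$ steps the state consists of $m-4-s$ copies of $m$ and four further coordinates
$\alpha=(\alpha_1,\dots,\alpha_4)$. By (\ref{A}), at the next step $\alpha$ is replaced
by the zeros of
$$
\pi_\alpha(z)\Big(1-\frac{m-z}{W}\sum_{i=1}^4\frac{w_i}{z-\alpha_i}\Big),
$$
where $W$ is a sum of $m-4-s$ further independent weights. As $m\to\infty$ we have
$W/m\to1$, and this polynomial tends to (\ref{B}). So the pair laws of the four smallest
coordinates of $\lambda(S)$ converge to those required for the additive chain. Now apply
Lemma \ref{l1}(i). \hfill$\square$

\medskip\noindent
Proof of Theorem \ref{t3}. \quad Take an exchangeable realization, and let $\tau(S)$ be the
sum of the coordinates of $\lambda(S)$. A step of the chain adds $w_0$ to this sum, so
$\E\,\tau(S)\tau(T)=|S\cap T|/\theta$. Hence $\tau(S)-\sum_{j\in S}\tau(\{j\})$ has second
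moment zero. This means that in the step from $S$ to $S+j$ the variable $w_0$ equals
$\tau(\{j\})$, whatever $S$ may be.

Let $I=[4]$ and $J=\{5,\dots,4+n\}$. For $R$ large, multiply the probability measure by a
density proportional to
$$
\chi_{|\lambda(I)|\le R^{-2}}\;\exp\Big(-\theta R\sum_{j\in J}\tau(\{j\})\Big).
$$
For each $j\in J$, the only factor which is not ${\cal F}_j$-measurable is
$e^{-\theta R\tau(\{j\})}$. So under the new measure the family $\lambda(I\cup S)$,
$S\subset J$, satisfies (\ref{mk}) for the kernel obtained from (\ref{C}) by replacing
$w_0$ with $w_0-R$. By Lemma \ref{l1}(iii) its pair laws are those of this modified chain,
started within $R^{-2}$ of $0$.

Run the modified chain with fixed weights and let $R\to\infty$. We claim that after $s$
steps the four largest coordinates are $R^{-1}(\alpha_i+o(1))$, where $\alpha$ is the state
of the additive chain run with the same $w_1,\dots,w_4$, and that the other $s$ coordinates
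are $-R+O(1)$. Suppose this holds for the current state $a$. The modified polynomial
(\ref{C}) is the characteristic polynomial of ${\rm diag}(a,w_0-R)$ with the entries
$\sqrt{w_i}$ inserted in its last row and column. By Weyl's inequality it has four zeros
$O(1)$ and $s+1$ zeros $-R+O(1)$. Put $z=\zeta/R$ and divide the polynomial by
$R^{-3}\prod_{i>4}(z-a_i)$. The result converges, locally uniformly in $\zeta$, to
$\pi_\alpha(\zeta)(1-\sum_{i\le4}w_i/(\zeta-\alpha_i))$. The claim for $s+1$ now follows from
Hurwitz's theorem.

So the four largest coordinates of $R\lambda(I\cup S)$ have pair laws converging to those
required for the additive chain. As $n$ is arbitrary, Lemma \ref{l1}(i) applies.
\hfill$\square$

\section{The Macdonald chain}
It remains to prove the `only if' part of Theorem \ref{t1}(b). Fix the initial partition
and let $m\to\infty$. The kernel (\ref{M}) tends to
$$
{\sf K}(\mu,\kappa)=\psi_{\mu/\kappa}\,t^{|\kappa|}\,
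\frac{P_\kappa(1,t,t^2,\dots)}{P_\mu(1,t,t^2,\dots)} .
$$
By Lemma \ref{l1} the chain with this kernel has, from every initial partition, a
realization satisfying (\ref{mk}). We need just two values of the kernel,
\begin{equation}\label{val}
{\sf K}(\mu,\mu)=t^{|\mu|},\qquad {\sf K}((2),(1))=(1+q)\,t(1-t).
\end{equation}
The first holds because $\psi_{\mu/\mu}=1$. The second follows from
$\psi_{(2)/(1)}=(1+q)(1-t)/(1-qt)$ and $P_{(r)}(1,t,t^2,\dots)=1/(t;q)_r$
\cite[Ch.~VI]{Ma}.

Partitions can only shrink along the chain, so almost surely
$\lambda(S)\subset\lambda(R)$ whenever $R\subset S$.

\begin{lemma}\label{l3}
Let $R\subset S$ and $j\notin S$. Almost surely, $\lambda(R)=\lambda(S)$ implies
$\lambda(R+j)=\lambda(S+j)$.
\end{lemma}

\noindent
Proof. \quad The event $\lambda(R)=\lambda(S)$ belongs to ${\cal F}_j$. On it, by (\ref{mk}),
the partitions $\lambda(R+j)$ and $\lambda(S+j)$ have the same conditional law. Since one
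contains the other, they are equal. \hfill$\square$

\subsection{One row: the value of $q$}
Start from $\mu=(2)$. Write the states as $2,1,0$, and write $\lambda(13)$ for
$\lambda(\{1,3\})$ and so on. By (\ref{mk}) and (\ref{val}), given ${\cal F}_j$ the event
$\lambda(j)=2$ has probability $t^2$, and the event $\lambda(j)\ge1$ has probability
$$
\rho=t^2+(1+q)t(1-t).
$$
If $\lambda(j)=2$ then $\lambda(ij)=\lambda(i)$, by Lemma \ref{l3} with $R=\emptyset$.

Suppose that the event $\Omega=\{\lambda(1)=\lambda(2)=1,\ \lambda(12)=0\}$, which belongs to
${\cal F}_3$, has positive probability. Condition on $\Omega$. Each of the events
$B_1=\{\lambda(13)=1\}$ and $B_2=\{\lambda(23)=1\}$ then has probability $t$, and is contained
in $\{\lambda(3)\ge1\}$. If both occurred with $\lambda(3)=1$, then $\lambda(3)=\lambda(13)$,
and Lemma \ref{l3} would give $1=\lambda(23)=\lambda(123)\le\lambda(12)=0$. So
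$B_1\cap B_2\subset\{\lambda(3)=2\}$, and hence $2t-t^2\le\rho$. This says that $q\ge1$, which
is excluded.

Therefore $\Omega$ has probability zero. So on the event $\lambda(1)=1$, we have
$\lambda(12)=1$ exactly when $\lambda(2)\ge1$. Taking conditional probabilities given
${\cal F}_2$ gives $t=\rho$, that is, $q=0$.

\subsection{One column: the value of $t$}
Start from $\mu=(1^4)$. Every state is a single column, and a step removes at most one box.
Put $r(S)=4-|\lambda(S)|$. Then $r(\emptyset)=0$ and $r(S)\le r(S+j)\le r(S)+1$. By Lemma
\ref{l3}, if $r(S+i)=r(S+j)=r(S)$ then $r(S+i+j)=r(S)$. These are the rank axioms of a matroid
\cite[Ch.~1]{Ox}. So almost surely $r$ is the rank function of a matroid on $\mathbb N$, of rank
at most $4$.

By (\ref{mk}) and (\ref{val}), given ${\cal F}_j$ the element $j\notin S$ lies in the closure of
$S$ with probability $t^{4-r(S)}$. The strong law for bounded martingale differences then shows
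that almost surely every flat of rank $k$ has natural density $t^{4-k}$ in $\mathbb N$. In
particular the matroid has rank $4$.

Call a flat of rank one, with the loops removed, a {\it point}. The points are disjoint and each
has density $t^3-t^4>0$, so there are finitely many. A flat is the disjoint union of the loops and
the points it contains. With $Q=1/t$, a flat of rank $k$ therefore contains exactly
$$
\frac{t^{4-k}-t^4}{t^3-t^4}=1+Q+\cdots+Q^{k-1}
$$
points. The case $k=2$ shows that $Q$ is an integer, necessarily at least $2$. Every line has
$Q+1$ points, and every plane has $Q^2+Q+1$.

Within a plane, each point thus lies on exactly $Q+1$ lines. If the point is not on a given line
of that plane, its joins to the $Q+1$ points of the line account for all of these. So any two
coplanar lines meet, and the points and lines form a projective space of dimension $3$ and order
$Q$. By the Veblen--Young theorem \cite{VY} such a space has coordinates in a division ring with
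$Q$ elements. Hence $Q$ is a prime power. This completes the proof of Theorem \ref{t1}.
\hfill$\square$

\medskip
We remark that starting from $\mu=(1^3)$, the same argument produces a projective plane of order
$1/t$. Conversely, such a plane gives a realization of the limiting chain from $(1^3)$: let each
$j$ independently be a loop with probability $t^3$, and otherwise a uniform random point. So for
three rows the existence of a realization is equivalent to that of a projective plane of order
$1/t$. This is the discrete counterpart of the value $\beta=8$ at $N=3$ in (\ref{list}), which comes
from the octonion plane.

\end{document}
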